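\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{A short proof of the Lyapunov theorem for the stability of hybrid trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Trajectories of a hybrid system that jump at different times can be compared with a distance function due to Biemond, Heemels, Sanfelice and van de Wouw. Their main theorem derives asymptotic stability in this distance from Lyapunov inequalities on a sub-level set, combined with bounds on the average inter-jump time. We prove it by showing that one scalar function, the exponentially weighted Lyapunov function capped at a constant, never increases. No exit time or comparison system is needed, and the local and global statements follow together. The printed statement fails in one boundary case, for which we give a counterexample and a repair. We also give a short derivation of the accompanying tracking result.
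\end{abstract}

\section{Introduction}
Tracking, observer design and synchronisation all require the stability of a time-varying trajectory. When jumps are triggered by the state, neighbouring trajectories jump at slightly different times, and their Euclidean distance has peaks that do not shrink with the initial error. Biemond, Heemels, Sanfelice and van de Wouw \cite{bhsw} therefore measure the error with a distance $d$ that vanishes on states connected by jumps. Their central stability result, \cite[Theorem~2]{bhsw}, gives Lyapunov conditions for asymptotic stability with respect to $d$. Under further hypotheses, this property implies that the graphs of the trajectories converge to each other \cite{bphw}.

\emph{Background:}
Growth during flow can be offset by decay at jumps, or conversely, through the average dwell-time conditions of \cite{hm,hlt}; see \cite{dm,mh} for extensions. If the Lyapunov inequalities hold everywhere, they can be integrated along a solution, as in \cite[Proposition~3.29]{gst}. In \cite{bhsw} they hold only on a sub-level set, which need not be invariant. The proof given there assumes that a solution leaves this set and takes the first hybrid time at which it does. It applies the comparison lemma on each earlier flow interval, iterates over the jumps, and reaches a contradiction in each of three cases. It is the only proof of this local theorem that we know.

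\emph{Contributions:}
We replace that argument by the observation that
\[
\min\{e^{-\lambda_ct-\lambda_dj}V,\ \bar w\}
\]
is non-increasing for a suitable constant $\bar w$, whether or not the solution stays in the sub-level set. Below the cap the Lyapunov inequalities apply, and at the cap the function cannot grow. Exponential weights are standard in dwell-time arguments \cite{lib}, our bound on the exponent is the one used in \cite{hlt,bhsw}, and truncation is a familiar way to localise, akin to stopping a supermartingale \cite{kus}. The simplification comes from applying the cap \emph{after} the weight.

We prove all of \cite[Theorem~2]{bhsw}, under slightly weaker hypotheses, except for one assertion that is false. Its case 2) admits $\lambda_c=0$, and convergence can then fail. In that case we prove stability, and we prove convergence if jumps persist. No result of \cite{bhsw} is used.

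\emph{Outline:}
Sections~\ref{secmodel} and \ref{secstab} give the definitions, and Section~\ref{secv} contains the theorem and its proof. The later sections are not needed for that proof. Section~\ref{sectrack} treats tracking, Section~\ref{secex} gives two counterexamples, and Section~\ref{secconcl} concludes.

\emph{Notation:}
The norm $\|\cdot\|$ is Euclidean, $\|x\|_P^2=x^TPx$, and $(x,y)$ is the stacked vector. A map has empty values outside its domain, $G^k$ is the $k$-th iterate of $G$, and $G^0(x)=\{x\}$. A $\mathcal K_\infty$-function is an increasing bijection of $[0,\infty)$. The initial time is shifted to $0$. Theorem numbers for \cite{bhsw} refer to the arXiv version.

\section{Hybrid system model\label{secmodel}}
We study
\begin{equation}\label{eqhs}
\dot x\in F(t,x),\quad x\in C;\qquad\qquad x^+\in G(x),\quad x\in D,
\end{equation}
with $C,D\subseteq\R^n$. As in \cite{gst}, a solution $\varphi(t,j)$ is indexed by the time $t$ and the number of jumps $j$, and $\dom\varphi$ is a union of consecutive intervals $I_j\times\{j\}$. At a jump, $\varphi(t,j)\in D$ and $\varphi(t,j+1)\in G(\varphi(t,j))$. On each $I_j$ the solution is locally absolutely continuous, with $\varphi\in C$ and $\dot\varphi\in\bar F(t,\varphi)$ almost everywhere. Here $\bar F(t,x)$ is the closed convex hull of $F(t,x)$.\footnote{In \cite{bhsw}, $\bar F(t,x)$ is the intersection over $\delta\geq0$ of the closed convex hulls of the values of $F(t,\cdot)$ within distance $\delta$ of $x$. This is the same set. If the intersection is taken over $\delta>0$, our proof applies unchanged with \eqref{eqflow} imposed for $\bar F$.} Every solution extends to a maximal one, and maximal solutions are called \emph{trajectories}.

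From Assumptions~1 and 2 of \cite{bhsw} we retain only the following.
\begin{ass}\label{asssys}
The set $C$ is closed, $C\cup D\neq\emptyset$, and $G^k(D)\cap D=\emptyset$ for some $k>0$. The domain of every trajectory of \eqref{eqhs} is unbounded in $t$.
\end{ass}

\section{Stability of hybrid trajectories\label{secstab}}
Let $\bar k$ be the least $k$ in Assumption~\ref{asssys}. The distance function of \cite{bhsw} is $d(x,y)=\dist((x,y),\cA)$, where
\[
\cA=\{(u,v)\in(C\cup D)^2\mid G^{k_1}(u)\cap G^{k_2}(v)\neq\emptyset\text{ for some }0\leq k_1,k_2\leq\bar k\}.
\]
It is evaluated along the extended system with state $q=(x,y)$,
\begin{equation}\label{eqhse}
\begin{aligned}
\dot q&\in F_e(t,q):=F(t,x)\times F(t,y),& q&\in C_e:=C^2,\\
q^+&\in G_e(q):=(G(x)\times\{y\})\cup(\{x\}\times G(y)),& q&\in D_e,
\end{aligned}
\end{equation}
where $D_e$ consists of the pairs in $(C\cup D)^2$ with $x\in D$ or $y\in D$.

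Each jump of a trajectory $\varphi_q$ of \eqref{eqhse} is made by one component. Counting only its own jumps, each component is a solution of \eqref{eqhs} and extends to a trajectory. Thus, for $(t,j)\in\dom\varphi_q$,
\begin{equation}\label{eqj}
j=j_x+j_y,
\end{equation}
with $(t,j_x)$ and $(t,j_y)$ in the domains of these two trajectories. By Assumption~\ref{asssys}, both stay in $C\cup D$, exist for all $t$, and jump finitely often in bounded time. Running them side by side, one jump at a time, would extend $\varphi_q$ if its domain were bounded in $t$. Hence $\dom\varphi_q$ is unbounded in $t$, and on it $t+j\to\infty$ is equivalent to $t\to\infty$.

We say that $\varphi_q$ \emph{represents} a trajectory $\varphi_x$ of \eqref{eqhs} if its first component equals $\varphi_x(t,i(j))$ for a non-decreasing function $i$.
\begin{dfn}
The trajectory $\varphi_x$ is \emph{stable with respect to $d$} if for each $\epsilon>0$ there is a $\delta>0$ such that every $\varphi_q$ representing $\varphi_x$ with $d(\varphi_q(0,0))\leq\delta$ satisfies $d(\varphi_q)<\epsilon$ throughout. It is \emph{asymptotically stable} if, moreover, $d(\varphi_q(t,j))\to0$ as $t+j\to\infty$ for all these $\varphi_q$ when $\delta$ is small enough. The property is \emph{global} if this limit holds for every $\varphi_q$ representing $\varphi_x$.
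\end{dfn}

\section{Lyapunov conditions for stability with respect to $d$\label{secv}}
\begin{dfn}\label{dfndwell}
The trajectories of \eqref{eqhs} have \emph{minimal}, respectively \emph{maximal}, \emph{average inter-jump time} $\tau>0$ if there is an $N_0>0$ such that
\[
j'-j\leq\frac{t'-t}{\tau}+N_0,\qquad\text{respectively}\qquad j'-j\geq\frac{t'-t}{\tau}-N_0,
\]
whenever $(t,j)$ precedes $(t',j')$ in the domain of a trajectory.
\end{dfn}
One constant $N_0$ serves all trajectories, as it does in the proof in \cite{bhsw}. Section~\ref{secex} shows that the theorem is false otherwise.

\begin{thm}\label{thmmain}
Let Assumption~\ref{asssys} hold and let $\varphi_x$ be a trajectory of \eqref{eqhs}. Let $V:\R^{2n}\to[0,\infty)$ be continuous, $\alpha_1,\alpha_2\in\mathcal K_\infty$, $\lambda_c,\lambda_d\in\R$, $v_L\in(0,\infty]$ and $V_L=\{q\mid V(q)\leq v_L\}$. Suppose that, for all $(t,j)\in\dom\varphi_x$ and all $q=(\varphi_x(t,j),y)\in(C\cup D)^2$,
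\begin{align}
&\min\{\alpha_1(d(q)),v_L\}\leq V(q)\leq\alpha_2(d(q)),\label{eqbnds}\\
&V(g)\leq e^{\lambda_d}V(q)\quad\text{for all }g\in G_e(q),&&\text{if }q\in D_e\cap V_L,\label{eqjump}\\
&\langle\nabla V(q),f\rangle\leq\lambda_cV(q)\quad\text{for all }f\in F_e(t,q),&&\text{if }q\in C_e\cap V_L.\label{eqflow}
\end{align}
Here $V$ is continuously differentiable near the points $q$ in \eqref{eqflow}, and the inequality in \eqref{eqflow} may fail for $t$ in a fixed null set. Suppose also that one of the following holds:
\begin{enumerate}
\item[1)] $\lambda_c<0$ and $\lambda_d\leq0$;
\item[2)] the trajectories of \eqref{eqhs} have minimal average inter-jump time $2\tau$, with $\lambda_c\leq0$ and $\lambda_d+\lambda_c\tau<0$;
\item[3)] the trajectories of \eqref{eqhs} have maximal average inter-jump time $2\tau$, with $\lambda_d\leq0$ and $\lambda_d+\lambda_c\tau<0$.
\end{enumerate}
Then $\varphi_x$ is asymptotically stable with respect to $d$, globally if $v_L=\infty$, with one exception. In case 2) with $\lambda_c=0$, stability holds, but convergence is asserted only for those $\varphi_q$ that jump infinitely often. All of them do if $\varphi_x$ does.
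\end{thm}
The hypotheses of \cite[Theorem~2]{bhsw} imply these, and its global statement is the case $v_L=\infty$.

\begin{proof}
Let $\varphi_q$ represent $\varphi_x$, and put $\sigma=\lambda_ct+\lambda_dj$ on $\dom\varphi_q$.

\emph{The exponent.} In case 1), and in case 2) with $\lambda_d\leq0$, we have $\sigma\leq\lambda_ct\leq0$. Otherwise, adding the bounds of Definition~\ref{dfndwell} for $j_x$ and $j_y$ in \eqref{eqj} gives $\lambda_d(j-t/\tau)\leq2|\lambda_d|N_0$, that is,
\[
\sigma\leq(\lambda_c+\lambda_d/\tau)\,t+2|\lambda_d|N_0 .
\]
Hence $\sigma\leq m$ for a constant $m$ that does not depend on $\varphi_q$, and $\sigma\to-\infty$ as $t\to\infty$. In the exceptional case, $\sigma=\lambda_dj$ with $\lambda_d<0$, so this limit holds when $\varphi_q$ jumps infinitely often.

\emph{The monotone function.} Put $\bar w=e^{-m}v_L$ and
\[
w=e^{-\sigma}V(\varphi_q),\qquad W=\min\{w,\bar w\}.
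\]
Since $\sigma\leq m$, we have $\varphi_q\in V_L$ wherever $w\leq\bar w$. We claim that $W$ is non-increasing.

At a jump this is trivial if $W=\bar w$ beforehand, and otherwise it follows from \eqref{eqjump}. On an interval of flow, $\varphi_q$ lies in the closed set $C_e$, and $W$ is locally absolutely continuous: it is locally constant where $w>\bar w$, and $V$ is $C^1$ near $\varphi_q$ where $w\leq\bar w$. At almost every time with $W=\bar w$ we have $\dot W=0$, because $W$ is at its maximum. At almost every other time,
\[
\dot W=e^{-\sigma}\big(\langle\nabla V(\varphi_q),\dot\varphi_q\rangle-\lambda_cV(\varphi_q)\big)\leq0
\]
by \eqref{eqflow}, which extends to the closed convex hull of $F_e$ by linearity. This proves the claim.

\emph{Conclusion.} Let $d_0=d(\varphi_q(0,0))$ satisfy $\alpha_2(d_0)<\bar w$, which is no restriction if $v_L=\infty$. Then $W\leq W(0,0)\leq\alpha_2(d_0)<\bar w$ throughout. Hence $W=w$, and $V(\varphi_q)\leq e^\sigma\alpha_2(d_0)<v_L$. By \eqref{eqbnds},
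\[
d(\varphi_q(t,j))\leq\alpha_1^{-1}\big(e^{\sigma}\alpha_2(d_0)\big)\qquad\text{for all }(t,j)\in\dom\varphi_q .
\]
Now $\sigma\leq m$ gives stability, and $\sigma\to-\infty$ gives convergence.
\end{proof}

\begin{rmk}
The order of weighting and capping matters. The function $\min\{V,v_L\}$ is a positive constant outside $V_L$, so it violates the flow inequality there when $\lambda_c<0$. After weighting, both Lyapunov inequalities say only that $w$ does not increase, and a cap preserves this property.
\end{rmk}

\section{Tracking control problems\label{sectrack}}
We apply Theorem~\ref{thmmain} to the setting of \cite[Theorem~5]{bhsw}. The Lyapunov function and the control law below are those of \cite{bhsw}. Consider
\[
\dot x=Ax+E+Bu,\quad x\in C;\qquad\qquad x^+=G(x)=Lx+H,\quad x\in D,
\]
with $u\in\R$, $B\neq0$ and $L$ invertible. For nonzero row vectors $J,z_1$, scalars $K,z_2$ and a sign $s=\pm1$, put
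\[
h(x)=Jx+K,\qquad z(x)=z_1x+z_2,\qquad \eta(x)=s\,h(L^{-1}(x-H)).
\]
\begin{ass}\label{assgeo}
The set $C$ is closed, $h\leq0$ and $\eta\leq0$ on $C$, the set $D=\{x\in C\mid h(x)=0,\ z(x)\leq0\}$ is nonempty, and $G(D)\subseteq C$. For some $z_3,z_4,z_5>0$:
\begin{enumerate}
\item[(i)] $z\geq z_3$ on $G(D)$;
\item[(ii)] $h(x)<-z_4$ if $x\in C$ and $|z(x)|\leq z_3$;
\item[(iii)] $z_5\dist(x,D)\leq|h(x)|$ if $x\in C$ and $z(x)\leq0$.
\end{enumerate}
\end{ass}
By (i) and the injectivity of $G$, the set $\cA$ is the union of
\[
\cA_0=\{(p,p)\mid p\in C\},\quad \cA_1=\{(G(p),p)\mid p\in D\},\quad \cA_2=\{(p,G(p))\mid p\in D\}.
\]
Choose $M\in\R^n$ with $\kappa:=-s(1+JL^{-1}M)>0$. The matrix $\Lambda=L+MJ$ is invertible, as its determinant is $(1+JL^{-1}M)\det L$. Define
\begin{gather*}
\Gamma(x)=Lx+H+Mh(x),\qquad \bar G(x)=\Gamma(x)+sLJ^T\max\{0,z(x)\},\\
e_0=x-y,\qquad e_1=x-\bar G(y),\qquad e_2=\bar G(x)-y,\qquad V(x,y)=\min_{i}\|e_i\|_{P_i}^2,
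\end{gather*}
with $P_0\succ0$ and $P_1=P_2=P_s\succ0$. Let $S_i\subseteq C^2$ be the set on which $i$ is the least minimising index. One estimate takes the place of the four auxiliary lemmas of \cite{bhsw}.
\begin{lem}\label{lemerr}
Under Assumption~\ref{assgeo}, there are $\rho,\ell>0$ such that, for $i=0,1,2$ and $q\in C^2$, the inequality $\|e_i(q)\|\leq\rho$ implies $\dist(q,\cA_i)\leq\ell\|e_i(q)\|$.
\end{lem}
\begin{proof}
See Appendix~\ref{apppfs}.
\end{proof}

Let the reference $x_d$ be a solution, unbounded in $t$, for a measurable input $u_{\rm ff}(t)$. Write $x_d(t)$ for its first value at time $t$. With $f_0(x)=Ax+E+Bu_{\rm ff}(t)$, put
\[
\beta_1=f_0(x_d)-\Lambda f_0(\Gamma^{-1}(x_d)),\quad \beta_2=-\Lambda B,\quad
\beta_3=\Lambda f_0(x_d)-f_0(\bar G(x_d)),\quad \beta_4=-B.
\]
For row vectors $c_0,c_1,c_2$, apply $u=u_{\rm ff}+u_{\rm fb}$, where, with $q=(x_d(t),y)$,
\[
u_{\rm fb}(t,y)=\begin{cases}
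-c_0e_0,&q\in S_0,\\
-\beta_2^T\beta_1/\|\beta_2\|^2-c_1e_1,&q\in S_1,\\
-\beta_4^T\beta_3/\|\beta_4\|^2-c_2e_2,&q\in S_2.
\end{cases}
\]
Finally, let $R_0=A+Bc_0$, $R_1=\Lambda A\Lambda^{-1}-\beta_2c_1$ and $R_2=A+Bc_2$.
\begin{thm}\label{thmtrack}
Let Assumption~\ref{assgeo} hold, and let all closed-loop trajectories be unbounded in $t$. Suppose that $\beta_1\in\operatorname{span}\beta_2$ and $\beta_3\in\operatorname{span}\beta_4$ for almost all $t$, that
\begin{equation}\label{eqlmi}
\Lambda^TP_s\Lambda\preceq e^{\lambda_d}P_0,\qquad P_0\preceq e^{\lambda_d}P_s,\qquad P_iR_i+R_i^TP_i\preceq\lambda_cP_i\quad(i=0,1,2),
\end{equation}
and that one of 1)--3) holds for the closed loop. Then the conclusions of Theorem~\ref{thmmain} hold for $\varphi_x=x_d$, with a finite $v_L$.
\end{thm}
\begin{proof}
See Appendix~\ref{apppfs}.
\end{proof}
\begin{rmk}
In \cite[Theorem~5]{bhsw}, the term $\beta_2c_1$ and the terms $\lambda_cP_s$ are printed with the opposite signs. We use the signs that the error dynamics in Appendix~\ref{apppfs} produce.
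\end{rmk}

\section{Examples\label{secex}}
Both systems below satisfy Assumptions~1 and 2 of \cite{bhsw} in full. In addition to Assumption~\ref{asssys}, the set $D$ is closed, $F$ is continuous, $G$ has a closed graph, and $G$ and $G^{-1}$ map bounded sets to bounded sets.

\subsection*{The exceptional case}
Take $C=[0,1]$, $D=\{2\}$, $F=0$, $G(2)=1$, $\varphi_x\equiv0$ and $V(x,y)=(x-y)^2$. Then $d(0,y)=y/\sqrt2$ for $y\in C$ and $d(0,2)=1$, so $2d^2\leq V\leq4d^2$ at every pair $(0,y)$. Conditions \eqref{eqjump} and \eqref{eqflow} hold globally with $\lambda_c=0$ and $\lambda_d=-\ln4$. No trajectory jumps more than once, so 2) holds with $N_0=1$ and any $\tau$.

All hypotheses of \cite[Theorem~2]{bhsw} are therefore met. However, a trajectory that starts at $y\in(0,1]$ remains at distance $y/\sqrt2$ from $\varphi_x$. The exception in Theorem~\ref{thmmain} cannot be removed.

\subsection*{A constant $N_0$ that depends on the trajectory}
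Write the state as $(\theta,a,r)$, let $p=(-1,0,0)$ and $\chi(\xi)=\max\{0,12\xi(1-\xi)\}$, and take
\begin{gather*}
C=([0,1]\times\R^2)\cup\{p\},\qquad F=(\chi(te^ta),-a,-r),\\
D=(\{1\}\times\R^2)\cup\{p\},\qquad G(1,a,r)=(0,a,2r),\qquad G(p)=[0,1]\times\{(0,0)\}.
\end{gather*}
Here $G^2(D)=\{0\}$ and $\bar k=2$. Along a solution, $e^ta$ is a constant $a_0$. If $a_0>0$, the flow advances $\theta$ by $2/a_0$ in total, all before time $1/a_0$. If $a_0\leq0$, it does not advance $\theta$. Every trajectory thus jumps finitely often and is unbounded in $t$. Each has minimal average inter-jump time $2$, with its own $N_0$.

Let $\varphi_x\equiv p$ and $V(x,y)=\|\pi y\|^2$, where $\pi(\theta,a,r)=(a,r)$. Since $(p,(\theta,0,0))\in\cA$ for $\theta\in[0,1]\cup\{-1\}$, we have $d(p,y)\leq\|\pi y\|$. A jump multiplies $\|\pi(\cdot)\|$ by a factor in $[1,2]$, so $\|\pi v\|\leq4\|\pi u\|$ for $(u,v)\in\cA$. It follows that $\|\pi y\|\leq\|y-v\|+4\|p-u\|$, and hence $\|\pi y\|\leq5d(p,y)$. Thus \eqref{eqbnds}--\eqref{eqflow} hold globally with $\lambda_c=-2$ and $\lambda_d=\ln4$, and $\lambda_d+\lambda_c\tau<0$ for $\tau=1$.

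For an integer $k\geq1$, consider the trajectory from $(0,1/k,(e/4)^k)$ that jumps whenever $\theta=1$. It makes $2k$ jumps by time $k$ and then has $r=1$, so that $d\geq1/5$. Its initial distance to $\varphi_x$ tends to zero as $k\to\infty$. Hence $\varphi_x$ is not stable.

\section{Conclusion\label{secconcl}}
The Lyapunov theorem of \cite{bhsw} follows from a bound on $\lambda_ct+\lambda_dj$ and the monotonicity of one capped function. The cap removes the need to show beforehand that solutions remain where the Lyapunov inequalities hold, so the local theorem is proved as directly as the global one. The argument also identifies the boundary case in which convergence requires persistent jumps.

\appendix
\section{Proofs for Section~\ref{sectrack}\label{apppfs}}
\begin{proof}[Proof of Lemma~\ref{lemerr}]
For $i=0$, use the point $(x,x)\in\cA_0$. The case $i=2$ is symmetric to $i=1$, which we now treat. Expanding $\eta(\bar G(y))$, as is done in \cite{bhsw}, and using $h(y)\leq0$ and $\eta(x)\leq0$ gives
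\[
\kappa|h(y)|+\|J\|^2\max\{0,z(y)\}=\eta(\bar G(y))\leq\eta(\bar G(y))-\eta(x)\leq\|JL^{-1}\|\,\|e_1\|.
\]
For small $\rho$ this yields $|h(y)|\leq z_4$ and $z(y)\leq z_3$, so (ii) forces $z(y)<-z_3$. By (iii), some $p\in D$ satisfies $\|y-p\|\leq\|JL^{-1}\|\,\|e_1\|/(\kappa z_5)$. Moreover, $\|x-G(p)\|\leq\|e_1\|+\|\bar G(y)-\bar G(p)\|$. Since $\bar G$ is Lipschitz, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtrack}]
The feedback vanishes at $y=x_d(t)$, so $x_d$ is a closed-loop trajectory. We check \eqref{eqbnds}--\eqref{eqflow}.

\emph{Bounds and smoothness.} The function $\sqrt V$ is Lipschitz and vanishes on $\cA$, so $V$ is at most a constant times $d^2$. Lemma~\ref{lemerr} gives the reverse bound on $C^2\cap V_L$ for small $v_L$. This proves \eqref{eqbnds}.

By (ii), $z<-z_3$ on $D$. Hence $z(x)-z(y)$ is zero on $\cA_0$, above $2z_3$ on $\cA_1$ and below $-2z_3$ on $\cA_2$, so these sets lie at positive distances from each other. By Lemma~\ref{lemerr}, we can reduce $v_L$ so that at each $q\in C^2\cap V_L$ exactly one term $\|e_i\|_{P_i}^2$ is at most $v_L$, and
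\[
|z(x)-z(y)|<z_3\ \text{ if }q\in S_0,\qquad z(y)<0<z(x)\ \text{ if }q\in S_1,\qquad z(x)<0<z(y)\ \text{ if }q\in S_2 .
\]
Near such a $q$, the function $V$ equals that term, with $\Gamma$ in place of $\bar G$. It is therefore smooth there.

\emph{Jumps.} Let $q\in D_e\cap V_L$. As $V$ is symmetric, it suffices to treat a jump of $y$. Then $z(y)<-z_3$, so $q\notin S_2$. If $q\in S_1$, then $V(x,G(y))\leq\|e_1\|_{P_0}^2$. If $q\in S_0$, then $z(x)<0$ and $V(x,G(y))\leq\|\Gamma(x)-\Gamma(y)\|_{P_s}^2=\|\Lambda e_0\|_{P_s}^2$. In both cases \eqref{eqlmi} gives \eqref{eqjump}.

\emph{Flow.} Let $x=x_d(t)$, where $t$ is not a jump time of $x_d$, and let $q\in C^2\cap V_L$. We have $y=\Gamma^{-1}(x)-\Lambda^{-1}e_1$ if $q\in S_1$, and $y=\bar G(x)-e_2$ if $q\in S_2$. On $S_0$, $S_1$ and $S_2$, respectively, differentiation along $F_e$ gives
\[
\dot e_0=Ae_0-Bu_{\rm fb},\qquad
\dot e_1=\Lambda A\Lambda^{-1}e_1+\beta_1+\beta_2u_{\rm fb},\qquad
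\dot e_2=Ae_2+\beta_3+\beta_4u_{\rm fb}.
\]
By the span conditions, the feedback cancels $\beta_1$ and $\beta_3$ for almost all $t$. Thus $\dot e_i=R_ie_i$ on $S_i$, and \eqref{eqlmi} gives \eqref{eqflow}. Theorem~\ref{thmmain} now applies.
\end{proof}
\end{document}
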